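\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\E{\mathop{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathbf{val}}
\newcommand{\supp}{\mathsf{supp}}

\title{A Short Proof of Parallel Repetition\\ for $k$-Player Projection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhangale, Braverman, Khot, Liu, and Minzer proved that parallel repetition drives the value of a $k$-player projection game to zero exponentially fast, unless the value is $1$. We give a short, self-contained proof, which applies one elementary inequality twice. The resulting rate is explicit and depends only on the distribution of the questions.
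\end{abstract}

\section{Introduction}

A $k$-player game $G$ is specified by finite question sets $\mathcal{X}_1,\ldots,\mathcal{X}_k$, finite answer sets $\mathcal{A}_1,\ldots,\mathcal{A}_k$, a distribution $\mu$ on $\mathcal{X}_1\times\cdots\times\mathcal{X}_k$, and a predicate $V$. A strategy $\alpha$ consists of one map $\alpha^i:\mathcal{X}_i\to\mathcal{A}_i$ for each player. It {\em wins} the question tuple $q=(x^1,\ldots,x^k)$ if $V(q,(\alpha^1(x^1),\ldots,\alpha^k(x^k)))=1$. We write $\val(G)$ for the largest probability with which a strategy wins $q\sim\mu$.

In the repeated game $G^{\otimes n}$, there are $n$ independent question tuples drawn from $\mu$. Each player sees all $n$ of their own questions before giving $n$ answers, and the predicate has to hold in every coordinate. An answer may therefore depend on the questions in other coordinates, which is what makes $\val(G^{\otimes n})$ hard to bound.

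Suppose that $\val(G)<1$. Verbitsky~\cite{Ver96} deduced from the Density Hales--Jewett Theorem that $\val(G^{\otimes n})\to 0$. Raz~\cite{Raz98} obtained an exponential bound for two players; see~\cite{Hol09,Rao11,DS14} for simpler proofs and better rates. Dinur, Harsha, Venkat, and Yuen~\cite{DHVY17} carried the information-theoretic method over to {\em connected} $k$-player games. More recently, Braverman and Minzer~\cite{BM26} proved exponential decay for $k$-player XOR games, and Gemini~\cite{Gem26} proved it for all games. Our account of the last result relies on the exposition of Mittal~\cite{Mit26}, which aims at the simplest qualitative proof.

This note concerns the following class, introduced by Bhangale, Braverman, Khot, Liu, and Minzer~\cite{BBKLM24}.

\begin{definition}
\label{def:projection}
A $k$-player game is a projection game if each question tuple $q$ comes with an integer $D_q\geqslant 1$ and maps $\sigma^i_q:\mathcal{A}_i\to[D_q]$, $i\in[k]$, such that
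$$V(q,(a^1,\ldots,a^k))=1\quad\Longleftrightarrow\quad \sigma^1_q(a^1)=\sigma^2_q(a^2)=\cdots=\sigma^k_q(a^k).$$
When the answers are accepted, we call this common value their label.
\end{definition}

We reprove the main theorem of~\cite{BBKLM24}, with an explicit constant.

\begin{theorem}
\label{thm:main}
Let $k\geqslant 2$, and let $G$ be a $k$-player projection game with $\val(G)=1-\eps<1$. Let $M=|\supp(\mu)|$, and let $\gamma$ be the smallest nonzero probability of a question tuple. Then for every $n\geqslant 1$,
$$\val(G^{\otimes n})\leqslant \exp\left(-\frac{\gamma^{M(M+1)}}{M(M+1)}\cdot n\right).$$
In particular, $\val(G^{\otimes n})\leqslant\exp(-\Omega_{\eps,G}(n))$.
\end{theorem}

The proof in~\cite{BBKLM24} passes to games with random predicates, transforms the game repeatedly until its support stops growing, shows that the result is connected, and then appeals to the parallel repetition theorem of~\cite{DHVY17}. The proof in~\cite{Mit26}, which covers all games, is an induction over player--question pairs. Each of its steps builds a high-dimensional grid of copies of the game and applies the Hales--Jewett Theorem to it. (According to~\cite{Mit26}, the argument of~\cite{Gem26} avoids that theorem and gives better bounds.)

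The proof below uses a single explicit array of at most $M(M+1)$ question tuples. It constructs no auxiliary games and relies on no outside theorem. Unlike the rates obtained in~\cite{BBKLM24,Mit26}, its rate does not involve the answer sets. The dependence on $\mu$ is poor, however, and for $k=2$ the bounds of~\cite{Rao11,DS14} are much stronger.

\subsection{Proof outline}

Take a minimal collection $q_1,\ldots,q_m$ of question tuples that no strategy wins simultaneously, and form the array
\begin{equation}
\label{eq:special}
Z^\star=\begin{pmatrix}
q_1&q_2&\cdots&q_m\\
q_1&q_1&\cdots&q_1\\
q_2&q_2&\cdots&q_2\\
\vdots&\vdots&&\vdots\\
q_m&q_m&\cdots&q_m
\end{pmatrix},
\end{equation}
whose rows are numbered $0,1,\ldots,m$. We sample an array of the same shape whose $N=m(m+1)$ entries are question tuples of $G^{\otimes n}$, making certain entries share a player's question. Within each row, the entries are tied together along a tree. In addition, every row $s\geqslant 1$ is tied to row $0$ in $k$ places, one for each player. Fix a strategy that wins $G^{\otimes n}$ with probability $\delta$.

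\paragraph{All entries are won with probability at least $\delta^N$.} A row is a tree of entries, and the array is a star of rows. An inequality for sampling along trees gives the bound $\delta^m$ for one row, and then $(\delta^m)^{m+1}$ for the array.

\paragraph{Some entry is lost if a coordinate equals $Z^\star$.} Suppose that all entries are won and that the $j^{th}$ coordinate of the array is $Z^\star$. The answers in coordinate $j$ of row $0$ give a strategy for $G$. In row $s\geqslant 1$, coordinate $j$ always holds $q_s$, so the projection property forces one label on the whole row. Through its ties to row $0$, row $s$ then certifies that this strategy wins $q_s$. This cannot happen for all $s$.

\medskip
The coordinates of the array are independent, and each equals $Z^\star$ with probability at least $\gamma^N$. Hence $\delta^N\leqslant(1-\gamma^N)^n$.

\paragraph{Sources of the ideas.} Bounding the value through a configuration that cannot be won is the forbidden subgraph method~\cite{Ver96,FV02}. H\k{a}z{\l}a, Holenstein, and Rao~\cite{HHR16} obtained exponential bounds by generating such configurations through conditional resampling. The gluing of~\cite{BM26} and the cloning of~\cite{Mit26} are in the same spirit, and our final comparison of $\delta^N$ with $(1-\gamma^N)^n$ is the same as the one in~\cite{Mit26}. The observation that a label is preserved between two tuples that share a player's question, and that coincide in the coordinate at hand, is how~\cite{BBKLM24} use the projection property. The inequality for trees is a known one (see Section~\ref{sec:trees}), and our second use of it resembles the embedding of subdivided graphs by dependent random choice~\cite{FS11}. What we contribute is the array, which shows that two rounds of sampling along trees suffice for every projection game.

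\section{Preliminaries}

Let $Q=\supp(\mu)$. As in~\cite{BBKLM24}, $q|_i$ stands for the question of player $i$ in the tuple $q$. We view a question tuple of $G^{\otimes n}$ as a vector $\vec z\in Q^n$, so that player $i$ receives $\vec z\,|_i\in\mathcal{X}_i^n$.

\subsection{Sampling along a tree}
\label{sec:trees}

\begin{definition}[Pattern]
A pattern on a finite set $\Omega$ is a finite rooted tree $T$ together with a function $f_t$ on $\Omega$ for each vertex $t$ other than the root $o$. We write $|T|$ for the number of vertices and $p(t)$ for the parent of $t$, and we let $B_t(w)=\{w'\in\Omega: f_t(w')=f_t(w)\}$.

For a distribution $\pi$ on $\Omega$, let $T(\pi)$ be the following distribution on tuples $z=(z_t)_{t\in T}$. Draw $z_o$ from $\pi$. Then, moving down the tree, draw each $z_t$ afresh from $\pi$ conditioned on $B_t(z_{p(t)})$.
\end{definition}

The support of $T(\pi)$ consists of the tuples $z$ with entries in $\supp(\pi)$ that satisfy $f_t(z_t)=f_t(z_{p(t)})$ for all $t\neq o$. Such a tuple has probability
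\begin{equation}
\label{eq:prob}
T(\pi)(z)=\frac{\prod_{t}\pi(z_t)}{\prod_{t\neq o}\pi(B_t(z_t))}\ \geqslant\ \prod_t\pi(z_t).
\end{equation}
Moreover, every entry $z_t$ has distribution $\pi$. Indeed, if its parent does, then $z_t$ is obtained by choosing a level set $B$ of $f_t$ with probability $\pi(B)$, and then sampling from $\pi$ conditioned on $B$.

The next lemma is a form of Sidorenko's inequality for trees~\cite{Sid93}; a counting version for paths appears in Katz and Tao~\cite{KT99}. The proof is the standard branching random walk argument (see~\cite{Sze14,CKLL18}), written without entropy.

\begin{lemma}
\label{lemma:tree}
Let $T$ be a pattern on $\Omega$, let $\pi$ be a distribution on $\Omega$, and let $W\subseteq\Omega^n$. Take $n$ independent samples from $T(\pi)$, and let $\vec z_t\in\Omega^n$ list their entries at the vertex $t$. Then
$$\Pr\left[\vec z_t\in W\mbox{ for all }t\in T\right]\geqslant \pi^{\otimes n}(W)^{|T|}.$$
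\end{lemma}
\begin{proof}
Conditioning $\pi^{\otimes n}$ on a product set conditions each coordinate separately. Hence $(\vec z_t)_{t\in T}$ has distribution $T'(\pi^{\otimes n})$, where $T'$ is the pattern on $\Omega^n$ that has the same tree and applies each $f_t$ coordinatewise. It therefore suffices to treat $n=1$.

Let $\delta=\pi(W)$, which we may assume is positive, and let $\pi'$ be $\pi$ conditioned on $W$. For $t\neq o$ and $w\in\supp(\pi')$, put $r_t(w)=\pi(B_t(w))/\pi'(B_t(w))$. Summing over the level sets $B$ of $f_t$ gives
\begin{equation}
\label{eq:mean}
\E_{w\sim\pi'}[r_t(w)]=\sum_{B:\ \pi'(B)>0}\pi(B)\leqslant 1.
\end{equation}
The support of $T(\pi')$ consists of the tuples in the support of $T(\pi)$ whose entries all lie in $W$. Since $\pi=\delta\pi'$ on $W$, comparing the formula in~\eqref{eq:prob} for $\pi$ and for $\pi'$ gives
$$\Pr_{z\sim T(\pi)}\left[z_t\in W\mbox{ for all }t\right]=\delta^{|T|}\E_{z\sim T(\pi')}\Big[\prod_{t\neq o}\frac{1}{r_t(z_t)}\Big].$$
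Using $1+u\leqslant e^u$ twice, first in the form $r\leqslant e^{r-1}$, we have
$$\prod_{t\neq o}\frac{1}{r_t(z_t)}\geqslant\exp\Big(\sum_{t\neq o}(1-r_t(z_t))\Big)\geqslant 1+\sum_{t\neq o}(1-r_t(z_t)).$$
Under $T(\pi')$ each $z_t$ has distribution $\pi'$, so by~\eqref{eq:mean} the right-hand side has expectation at least $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Call a subset of $Q$ {\em winnable} if some strategy for $G$ wins all of its elements. Since $\val(G)<1$, the set $Q$ is not winnable. Fix an inclusion-minimal subset $U\subseteq Q$ that is not winnable, and put $m=|U|$ and $N=m(m+1)$. Note that $1\leqslant m\leqslant M$.

\subsection{The rows and the array}

\begin{claim}
\label{claim:order}
The elements of $U$ can be listed as $q_1,\ldots,q_m$ so that for each $t\geqslant 2$ there are an index $p(t)<t$ and a player $i_t$ with $q_t|_{i_t}=q_{p(t)}|_{i_t}$.
\end{claim}
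\begin{proof}
Start with any element and extend the list greedily. If we get stuck, then $U$ splits into two nonempty parts such that no player has a question that occurs in both. Each part is winnable by minimality. The two strategies then combine into one that wins all of $U$, a contradiction.
\end{proof}

If $x$ is the question of player $i$ in some element of $U$, let $\tau(i,x)$ be the least $t$ with $q_t|_i=x$. We define two distributions.

\begin{enumerate}
\item {\bf Rows.} Let $T$ be the pattern on $Q$ with vertices $1,\ldots,m$, root $1$, parents $p(t)$, and functions $f_t(q)=q|_{i_t}$. Then $\nu=T(\mu)$ is a distribution on rows $(z_1,\ldots,z_m)\in Q^m$.

\item {\bf Arrays.} Let $S$ be the pattern on $Q^m$ whose tree is a star with root $0$ and leaves $1,\ldots,m$, and whose function at the leaf $s$ is
$$(z_1,\ldots,z_m)\ \longmapsto\ \big(z_{\tau(i,\,q_s|_i)}|_i\big)_{i\in[k]}.$$
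Then $\rho=S(\nu)$ is a distribution on arrays $(z_{s,t})$ with rows $0\leqslant s\leqslant m$ and columns $1\leqslant t\leqslant m$.
\end{enumerate}

Thus the support of $\rho$ consists of the arrays with entries in $Q$ such that
\begin{align}
z_{s,t}|_{i_t}&=z_{s,p(t)}|_{i_t} &&\mbox{for } 0\leqslant s\leqslant m \mbox{ and } 2\leqslant t\leqslant m,\label{eq:row}\\
z_{s,t}|_{i}&=z_{0,t}|_{i} &&\mbox{for } s\in[m],\ i\in[k], \mbox{ and } t=\tau(i,q_s|_i).\label{eq:tie}
\end{align}

Recall the array $Z^\star$ from~\eqref{eq:special}, whose entries are $z^\star_{0,t}=q_t$ and $z^\star_{s,t}=q_s$ for $s,t\in[m]$. It satisfies~\eqref{eq:row} in row $0$ by Claim~\ref{claim:order}, and in the other rows because they are constant. It satisfies~\eqref{eq:tie} by the definition of $\tau$. So $Z^\star$ lies in the support of $\rho$, and applying~\eqref{eq:prob} to $S$ and then to $T$ gives
\begin{equation}
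\label{eq:mass}
\rho(Z^\star)\geqslant\prod_{s,t}\mu(z^\star_{s,t})\geqslant\gamma^N.
\end{equation}

\subsection{The array \texorpdfstring{$Z^\star$}{Z*} forces a loss}

Given arrays $Z_1,\ldots,Z_n$ in the support of $\rho$, let $\vec z_{s,t}\in Q^n$ list their $(s,t)$ entries. Each $\vec z_{s,t}$ is a question tuple of $G^{\otimes n}$. These tuples satisfy~\eqref{eq:row} and~\eqref{eq:tie}, because each of their coordinates does.

\begin{claim}
\label{claim:loss}
If $Z_j=Z^\star$ for some $j\in[n]$, then no strategy for $G^{\otimes n}$ wins all of the tuples $\vec z_{s,t}$.
\end{claim}
\begin{proof}
Suppose that $\alpha$ wins all of them. Let $a^i_{s,t}=\alpha^i(\vec z_{s,t}|_i)_j$ be the answer of player $i$ in coordinate $j$ when the question tuple is $\vec z_{s,t}$. Define a strategy $\beta$ for $G$ by
$$\beta^i(x)=a^i_{0,\tau(i,x)},$$
choosing $\beta^i(x)$ arbitrarily if $\tau(i,x)$ is undefined. We show that $\beta$ wins every $q_s$, which contradicts the choice of $U$.

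Fix $s\in[m]$. For every $t$, the $j^{th}$ coordinate of $\vec z_{s,t}$ is $q_s$, so the answers $(a^1_{s,t},\ldots,a^k_{s,t})$ are accepted on $q_s$. Let $\ell_t$ be their label, so that
$$\sigma^i_{q_s}(a^i_{s,t})=\ell_t\qquad\mbox{for all } i\in[k].$$
For $t\geqslant 2$, player $i_t$ receives the same question in $\vec z_{s,t}$ and in $\vec z_{s,p(t)}$ by~\eqref{eq:row}, and so gives the same answer. Hence $\ell_t=\ell_{p(t)}$. Since $p(t)<t$, it follows that $\ell_t=\ell_1$ for all $t$.

Now take any player $i$, and let $t=\tau(i,q_s|_i)$. By~\eqref{eq:tie} we have $a^i_{0,t}=a^i_{s,t}$, and therefore
$$\sigma^i_{q_s}\big(\beta^i(q_s|_i)\big)=\sigma^i_{q_s}(a^i_{0,t})=\sigma^i_{q_s}(a^i_{s,t})=\ell_1.$$
This value does not depend on $i$, so $\beta$ wins $q_s$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\subseteq Q^n$ be the set of question tuples won by an optimal strategy for $G^{\otimes n}$, and let $\delta=\mu^{\otimes n}(W)=\val(G^{\otimes n})$. Draw $Z_1,\ldots,Z_n$ independently from $\rho$, and let $\mathcal{E}$ be the event that all $N$ tuples $\vec z_{s,t}$ lie in $W$.

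Identify $(Q^m)^n$ with $(Q^n)^m$, so that $W^m$ is a subset of $(Q^m)^n$. Lemma~\ref{lemma:tree}, applied to $T$, $\mu$, and $W$, gives $\nu^{\otimes n}(W^m)\geqslant\delta^m$. Applied to $S$, $\nu$, and $W^m$, it then gives
$$\Pr[\mathcal{E}]\geqslant\nu^{\otimes n}(W^m)^{m+1}\geqslant\delta^N.$$
On the other hand, by Claim~\ref{claim:loss} and~\eqref{eq:mass},
$$\Pr[\mathcal{E}]\leqslant\Pr\left[Z_j\neq Z^\star\mbox{ for all }j\in[n]\right]\leqslant(1-\gamma^N)^n\leqslant\exp(-\gamma^Nn).$$
Hence $\delta\leqslant\exp(-\gamma^Nn/N)$. As $N\leqslant M(M+1)$ and $\gamma\leqslant 1$, the theorem follows.
\end{proof}

\end{document}
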